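\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Inf}{\mathrm{Inf}}

\title{Optimal Approximation of Shortest Path Interdiction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{shortest path interdiction}, one deletes edges of a graph, within a budget, so that two given vertices end up as far apart as possible. Suppose that the budget suffices for distance $L$. What distance can an efficient algorithm reach? Lee showed, under the Unique Games Conjecture, that in undirected graphs it cannot reach about $L^{2/3}$. In the other direction, a minimum cut computation reaches distance $4$.

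We settle the question under the same conjecture. Within the budget, reaching distance $5$ is NP-hard for every $L\geq5$, so $4$ is optimal. If the budget may be exceeded by any fixed factor, the answer becomes $\Theta(\log L)$. For a factor $2\leq\alpha\leq L$, it is $\Theta(\alpha\log(2L/\alpha))$. The algorithm rounds a linear program with one threshold for each number of hops, following an idea of Benhamouda, Lepoint, Mathieu, and Zhou, and spaces the thresholds at a random scale. As a special case, length-bounded edge cut in undirected graphs is hard to approximate within $\Omega(L)$. This improves Lee's $\Omega(\sqrt L)$ and answers a question that he left open.

\medskip
\noindent\textbf{Keywords.} Interdiction, length-bounded cut, approximation algorithms, inapproximability, linear programming, rounding
\end{abstract}

\section{Introduction}

Picture a message crossing a network from $s$ to $t$ along a route with the fewest links. You want to delay it, and you can disable links, each at a price. Your budget may be too small to disconnect $s$ from $t$. Which links should you disable to make the shortest remaining route as long as possible?

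For instance, let $s$ and $t$ be the two ends of a chain of three triangles, each of which offers a direct link and a two-link detour, and let every link cost $1$. The distance is $3$. A budget of $1$ raises it to $4$, and a budget of $2$ makes it infinite.

\subsection{Motivation}

This problem has been studied since the 1980s, first under the name of \emph{most vital arcs}~\cite{CS82,BGV89} and later as a basic model of network interdiction~\cite{IW02}. Fixing the target distance and minimizing the cost gives the even older \emph{length-bounded cut} problem~\cite{AK71,LNP78,Baier10}. Both are NP-hard, which raises the question:
\begin{center}
\emph{If some budget suffices for distance $L$, what distance can be reached efficiently\\ with that budget, or with a given multiple of it?}
\end{center}

Mahjoub and McCormick~\cite{MM10} showed that a cheapest set of edges whose deletion makes the distance at least $4$ can be found in polynomial time. To reach the full distance $L$, it is enough to multiply the budget by $O(L)$~\cite{Baier10}. Chlamt\'a\v{c} and Kolman~\cite{CK20} improved that factor to $\frac{11}{25}L+O(1)$.

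On the negative side, Khachiyan et al.~\cite{Kh08} proved that the distance is NP-hard to approximate within any factor below $2$. Lee~\cite{Lee17} obtained the strongest previous bounds that we know of, assuming the Unique Games Conjecture (UGC). For edge deletion in undirected graphs, he ruled out reaching distance about $L^{2/3}$ within the budget, and reaching distance $L$ with $o(\sqrt L)$ times the budget. For vertex deletion and for directed graphs, his bounds are $\sqrt L$ and $o(L)$ respectively. He also gave polynomial trade-offs between these extremes, and asked whether the edge versions have better algorithms.

\subsection{Problem Formulation}

The input is an undirected graph $G=(V,E)$ with edge costs $c(e)\geq0$ and two distinct vertices $s$ and $t$. For $X\subseteq E$, let $c(X)$ be its total cost. Let $\dist(X)$ be the smallest number of edges on an $s$-$t$ path of $G-X$, which is $\infty$ if there is no such path. For an integer $L$, define
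\[
\OPT_L=\min\{c(X): \dist(X)\geq L\}.
\]
Length-bounded cut asks for $\OPT_L$. Shortest path interdiction with budget $B$ asks for the largest $L$ such that $\OPT_L\leq B$.

For constants $\alpha\geq1$ and $L$, let $\mathsf D(\alpha,L)$ be the largest $\ell\leq L$ for which the following task can be solved in polynomial time: given an instance with $\OPT_L\leq B$, find $X$ with $c(X)\leq\alpha B$ and $\dist(X)\geq\ell$. Logarithms are in base $2$.

\subsection{Results}

We give one algorithm and two hardness results. Together they determine $\mathsf D(\alpha,L)$ exactly for $\alpha=1$, and up to a constant factor whenever $\alpha$ is bounded away from $1$.

\begin{theorem}[approximation algorithm]\label{thm:alg}
A deterministic polynomial-time algorithm, given an instance and integers $2\leq\ell\leq L$, finds $X$ with $\dist(X)\geq\ell$ and
\[
c(X)\leq\left(1+\frac{40\,\ell}{\log(2L/\ell)}\right)\OPT_L .
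\]
\end{theorem}

Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}.

\begin{theorem}[hardness with the exact budget]\label{thm:exact}
Assume the UGC. For every integer $L\geq5$, it is NP-hard to distinguish $\OPT_L\leq B$ from $\OPT_5>B$.
\end{theorem}

\begin{theorem}[hardness with a larger budget]\label{thm:trade}
Assume the UGC. Let $\ell\leq L$ be positive integers such that
\[
\alpha:=\frac{\ell}{40\log(2L/\ell)}\geq1 .
\]
It is NP-hard to distinguish $\OPT_L\leq B$ from $\OPT_\ell>\alpha B$.
\end{theorem}

Section~\ref{sec:hard} proves both theorems. The calculation that gives the following summary is in Appendix~\ref{app:cor}.

\begin{corollary}\label{cor:main}
Assume the UGC and $\mathrm P\neq\mathrm{NP}$. Then:
\begin{enumerate}
\item $\mathsf D(1,L)=4$ for all $L\geq4$;
\item $\mathsf D(\alpha,L)=\Theta(\log L)$ for each fixed $\alpha>1$;
\item $\mathsf D(\alpha,L)=\Theta(\alpha\log(2L/\alpha))$ for $2\leq\alpha\leq L$, with absolute constants.
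\end{enumerate}
\end{corollary}

Our algorithm starts from the linear program with one variable $x_e$ per edge and one constraint per short path. Cutting at a random radius in the metric given by $x$ does not work. Long $s$-$t$ paths are unconstrained, so the $x$-distance from $s$ to $t$ may be zero.

Benhamouda, Lepoint, Mathieu, and Zhou~\cite{BLMZ17} met the same obstacle when minimizing bootstrappings in circuits. Their idea is to keep a separate distance function $f_i$ for paths with $i$ counted steps, and to apply a threshold to each function. We use this idea with the number of hops as the counter. Used directly on $\ell$ consecutive functions, it loses a factor of order $\ell$, however large $L$ is.

To profit from a large $L$, we choose the $\ell$ consecutive functions at random, so that they are nearly equal, and we let the threshold grow by a step $g$ from each function to the next. An edge with $x_e\leq g$ is then never deleted. An edge with $x_e>g$ is deleted with probability about $x_e+O(\ell g)$. Any fixed step is bad for the edges just above it. But there are $\log(L/\ell)$ usable scales for $g$, and choosing one at random divides the loss by that number.

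The hard instances are built from a path with shortcuts of many lengths. Of the $J$ shortcuts of length $J$ that pass over a point, a fractional solution pays for about $J-1$, even if it must reach distance $L$. An integral solution that reaches distance $5$ essentially pays for all $J$. We give each of these shortcuts the cost $1/J$, so that the savings add up to a divergent series. Hilbert's inequality shows that integral solutions cannot recover them. A reduction from Unique Games turns this gap into hardness.

\begin{remark}
With $\ell=L\geq40$, Theorem~\ref{thm:trade} shows that length-bounded edge cut in undirected graphs is hard to approximate within $L/40$. The known $O(L)$ ratio is thus optimal up to a constant factor.
\end{remark}

\subsection{Discussion of the Model}

\paragraph{Directed graphs.}
We prove Theorem~\ref{thm:alg} for directed graphs, allowing infinite costs. Replacing each undirected edge by two opposite arcs of the same cost preserves every $\OPT_\ell$ (Appendix~\ref{app:fact}). Hence all three theorems hold in both settings.

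\paragraph{Vertex deletion.}
Splitting each non-terminal vertex into an arc, and giving all other arcs infinite cost, turns distance $d$ into $2d-1$. So Theorem~\ref{thm:alg} holds for vertex deletion with $80$ in place of $40$. Conversely, take the line graph and join new terminals to the edges at $s$ and at $t$. This turns edge deletion into vertex deletion and adds $1$ to the distance. So Theorems~\ref{thm:exact} and~\ref{thm:trade} hold for vertex deletion with all distances increased by $1$. The first of them is again sharp, since distance $5$ can be reached optimally by deleting vertices~\cite{LNP78}.

\paragraph{Complexity assumption.}
A recent preprint~\cite{OpenAI26} announces a proof of the UGC. With that theorem, Theorems~\ref{thm:exact} and~\ref{thm:trade} are unconditional. We keep the hypothesis visible.

\paragraph{What is not determined.}
Our hardness results are for constant $L$, and say nothing further about ratios expressed in terms of $|V|$. We have not optimized the constant $40$, nor determined how the constant in the second item of Corollary~\ref{cor:main} behaves as $\alpha\to1$.

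\subsection{Other Related Work}

Chlamt\'a\v{c} and Kolman~\cite{CK20} round the same linear program as we do, for the case $\ell=L$. Using different random thresholds in different layers goes back to Lov\'asz's bound for covers of $k$-partite hypergraphs (see~\cite{AHK96}).

Single-scale versions of the path with shortcuts are known integrality gap examples~\cite{Baier10,MM10}. Our reduction takes its cyclic shifts from the length-control dictatorship tests of Lee~\cite{Lee17}, which build on work of Svensson~\cite{Sv13}. Its decoding step is standard~\cite{KKMO07}. The new ingredients are the use of many scales, and expensive noise edges that no intended solution needs to cut.

\section{Approximation Algorithm}\label{sec:alg}

Section~\ref{sec:desc} describes a randomized algorithm, Section~\ref{sec:ana} bounds its expected cost, and Section~\ref{sec:derand} removes the randomness. In this section $G$ is directed.

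\subsection{Algorithm}\label{sec:desc}

\begin{definition}[labeling]
An \emph{$\ell$-labeling} is a map $D:V\to\{0,\dots,\ell\}$ with $D(s)=0$ and $D(t)=\ell$. An arc $(u,v)$ is \emph{stretched} if $D(v)\geq D(u)+2$. An undirected edge is stretched if one of its two orientations is.
\end{definition}

Both the algorithm and the reduction rely on the next fact, proved in Appendix~\ref{app:fact}.

\begin{fact}\label{fact:label}
We have $\dist(X)\geq\ell$ if and only if $X$ contains all the stretched edges of some $\ell$-labeling.
\end{fact}

We use the following relaxation of $\OPT_L$, in which arcs of infinite cost have $x_e$ fixed to $0$:
\begin{equation}\label{eq:lp}
\min\sum_{e}c(e)x_e\quad\text{s.t.}\quad\sum_{e\in P}x_e\geq1\ \ \text{for all $s$-$t$ paths $P$ with fewer than $L$ arcs},\quad x\geq0 .
\end{equation}

\begin{definition}[hop-bounded distance]
For $0\leq h\leq L-1$, let $f_h(v)$ be the minimum of $1$ and the least $x$-length of a walk from $s$ to $v$ with at most $h$ arcs.
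\end{definition}

These values are non-increasing in $h$. If $x$ is feasible, they satisfy
\begin{equation}\label{eq:f}
f_h(s)=0,\qquad f_h(t)=1,\qquad f_{h+1}(v)\leq f_h(u)+x_e\ \text{ for every arc }e=(u,v).
\end{equation}

Two cases are easy. If $L>|V|$, then $\OPT_L$ is the cost of a minimum $s$-$t$ cut, which we return. If $\ell>L/2$, we delete all arcs with $x_e\geq1/L$. This destroys every path with fewer than $L$ arcs, and loses a factor of at most $L\leq4\ell/\log(2L/\ell)$. From now on, $L\leq|V|$ and $\ell\leq L/2$.

\begin{algorithm}[t]
\caption{Rounding with a random step}\label{alg}
\begin{algorithmic}[1]
\State Solve~\eqref{eq:lp} and compute all values $f_h(v)$. Let $k=\lfloor\log(L/\ell)\rfloor$.
\State Choose $j\in\{1,\dots,k\}$ and $h\in\{0,\dots,L-\ell\}$ uniformly and independently. Let $g=2^{-j}/\ell$.
\State Choose $\theta\in[0,1-2^{-j})$ uniformly.
\State For each vertex $v$, let $D(v)$ be the least $i\in\{0,\dots,\ell-1\}$ with $f_{h+i}(v)\leq\theta+ig$. If there is no such $i$, let $D(v)=\ell$.
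\State Return the set of arcs stretched by $D$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}\label{sec:ana}

\paragraph{Analysis of Correctness.}
In Algorithm~\ref{alg}, all thresholds $\theta+ig$ lie in $[0,1)$. By~\eqref{eq:f}, $D(s)=0$ and $D(t)=\ell$. By Fact~\ref{fact:label}, the output makes the distance at least $\ell$.

\paragraph{Analysis of Quality of Approximation.}

\begin{lemma}\label{lem:prob}
Fix an arc $e=(u,v)$ and condition on $j$. If $x_e\leq g$, then $e$ is not stretched. Otherwise it is stretched with probability at most $(x_e+3\ell g)/(1-2^{-j})$.
\end{lemma}

Let us apply the lemma first. The possible steps $g$ form a geometric sequence of ratio $1/2$, so those below $x_e$ sum to at most $2x_e$. Also $1/(1-2^{-j})\leq1+2^{1-j}\leq2$. Averaging over $j$ gives
\[
\Pr(e\text{ stretched})\leq\frac{(k+2)x_e+12\ell x_e}{k}\leq\left(1+\frac{13\ell}{k}\right)x_e .
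\]
Since $k\geq1$, we have $\log(2L/\ell)<k+2\leq3k$. The expected cost is therefore within the bound of Theorem~\ref{thm:alg}.

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
Suppose that $e$ is stretched, and let $i=D(u)$. Then $i\leq\ell-2$ and $D(v)>i+1$. With~\eqref{eq:f}, this gives
\[
f_{h+i}(u)\leq\theta+ig\qquad\text{and}\qquad\theta+(i+1)g<f_{h+i+1}(v)\leq f_{h+i}(u)+x_e .
\]
Together these imply $x_e>g$. Because $f_h(u)$ is non-increasing in $h$, they also imply
\[
f_{h+\ell-2}(u)-\ell g\leq\theta<f_h(u)+x_e .
\]
This interval does not depend on $i$. Its length is $x_e+\ell g+\Delta_h$, where $\Delta_h=f_h(u)-f_{h+\ell-2}(u)$.

The differences $f_m(u)-f_{m+1}(u)$ are non-negative and sum to at most $1$. Each of them occurs in $\Delta_h$ for at most $\ell$ values of $h$. Since $\ell\leq L/2$ and $g\geq 2^{-k}/\ell\geq1/L$, we obtain
\[
\E_h[\Delta_h]\leq\frac{\ell}{L-\ell+1}\leq\frac{2\ell}{L}\leq2\ell g .
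\]
Finally, $\theta$ is independent of $h$ and uniform on an interval of length $1-2^{-j}$.
\end{proof}

\paragraph{Analysis of Running Time.}
The Bellman--Ford recurrence computes all values $f_h(v)$ in time $O(L(|V|+|E|))$. It also separates~\eqref{eq:lp}: if $f_{L-1}(t)<1$, the walk attaining this value contains a path whose constraint is violated. So the ellipsoid method solves~\eqref{eq:lp} in polynomial time.

\subsection{Derandomization}\label{sec:derand}

There are at most $kL$ pairs $(j,h)$. For each pair, the labeling changes only when $\theta$ crosses one of the $\ell|V|$ numbers $f_{h+i}(v)-ig$. We list all labelings that can occur and keep the cheapest, whose cost is at most the expectation. This proves Theorem~\ref{thm:alg}.

\section{Hardness of Approximation}\label{sec:hard}

We reduce both hardness theorems to inequalities about distributions placed along a line (Lemma~\ref{lem:red}). We then prove those inequalities, and give the reduction last.

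A \emph{template} consists of integers $2\leq\ell\leq L$ and $M\geq2$, and of non-negative rationals $\omega_1,\dots,\omega_M$ and $K$. We write $N=M+L-1$. One may think of a line with $s$ at position $0$ and $t$ at position $N$. Shortcuts of length $J$ cost $\omega_J$, and edges to the terminals cost $K$.

\begin{definition}[profile]
A \emph{profile} is a sequence $\mu=(\mu_p)_{p\in\Z}$ of distributions on $\{0,\dots,\ell\}$, each supported on at most two consecutive integers. We require $\mu_p$ to be the point mass $\delta_0$ for $p\leq0$, and the point mass $\delta_\ell$ for $p\geq N$.

For distributions $\nu$ and $\nu'$, let $\sep(\nu,\nu')$ be the least value of $\Pr(|A-A'|\geq2)$ over all couplings of $A\sim\nu$ and $A'\sim\nu'$. Define
\[
\cost(\mu)=\sum_{J=1}^M\omega_J\sum_{p\in\Z}\sep(\mu_p,\mu_{p+J})+K\sum_{0<p<N}\bigl(\sep(\delta_0,\mu_p)+\sep(\mu_p,\delta_\ell)\bigr).
\]
\end{definition}

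\begin{lemma}\label{lem:red}
Assume the UGC. Fix a template and $\eps>0$. Let
\[
Y=\Bigl(1+\frac LM\Bigr)\sum_{J=1}^M\omega_J(J-1)+K(N-1+L).
\]
Suppose that every profile has cost at least $Z$, where $Z>Y+2\eps$. Then it is NP-hard to distinguish $\OPT_L\leq Y+\eps$ from $\OPT_\ell\geq Z-\eps$.
\end{lemma}

\subsection{The Exact Budget}

Take $\ell=5$, $K=5$, and $\omega_J=1/J$. Choose $M$ so large that $H:=\sum_{J\leq M}1/J\geq6L+1$. Then
\[
Y=\Bigl(1+\frac LM\Bigr)(M-H)+5(N-1+L)\leq M+5(N-1)-1 .
\]

\begin{lemma}\label{lem:five}
For this template, every profile has cost at least $M+5(N-1)$.
\end{lemma}

Theorem~\ref{thm:exact} follows from Lemmas~\ref{lem:red} and~\ref{lem:five}, with $\eps=1/3$ and $B=Y+\eps$. To prove Lemma~\ref{lem:five}, we need a truncated form of Hilbert's inequality~\cite{HLP}.

\begin{lemma}\label{lem:hilbert}
Let $(a_p)_{p\in\Z}$ and $(b_p)_{p\in\Z}$ be finitely supported non-negative sequences. Then
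\[
\sum_{J=1}^M\frac1J\sum_p\bigl(\min(a_p,b_{p+J})-\min(b_p,a_{p+J})\bigr)\leq5\sum_p(a_p+b_p).
\]
\end{lemma}

\begin{proof}
We have $\min(a,b)=\int_0^\infty\one[a>y]\,\one[b>y]\,dy$. So it suffices to treat the indicator sequences of two finite sets $P$ and $Q$. The left side is then $\sum_{p\in P,q\in Q}\kappa(q-p)$, where $\kappa(J)=1/J$ for $1\leq|J|\leq M$ and $\kappa$ vanishes elsewhere. By Parseval's identity and the Cauchy--Schwarz inequality, this is at most
\[
\sqrt{|P||Q|}\cdot\sup_{0<\phi\leq\pi}2\,\Bigl|\sum_{J=1}^M\frac{\sin J\phi}{J}\Bigr| .
\]
The terms with $J\leq1/\phi$ contribute at most $1$ to the inner sum in absolute value. A sum of consecutive values of $\sin J\phi$ has absolute value at most $1/\sin(\phi/2)\leq\pi/\phi$. By Abel summation, the terms with $J>1/\phi$ thus contribute at most $\pi$. The supremum is at most $2(1+\pi)<10$, and $10\sqrt{|P||Q|}\leq5(|P|+|Q|)$.
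\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:five}]
Let $a_p=\mu_p(2)$, $b_p=\mu_p(3)$, and $\psi_p=\mu_p(\{3,4,5\})$. We claim that, for all $p$ and $q$,
\begin{equation}\label{eq:pair}
\sep(\mu_p,\mu_q)\geq\psi_q-\psi_p-\min(a_p,b_q)+\min(b_p,a_q).
\end{equation}

Suppose first that $\min(b_p,a_q)=0$. In any coupling $(A,A')$ of $\mu_p$ and $\mu_q$, the event $\{A\leq2,\ A'\geq3\}$ has probability at least $\psi_q-\psi_p$. On this event $A'-A\geq2$, unless $(A,A')=(2,3)$. The exception has probability at most $\min(a_p,b_q)$, so~\eqref{eq:pair} holds.

Suppose now that $b_p>0$ and $a_q>0$. Then $\mu_p$ is supported within $\{2,3\}$ or $\{3,4\}$, so $\psi_p=1-a_p$. Likewise $\mu_q$ is supported within $\{1,2\}$ or $\{2,3\}$, so $\psi_q=b_q$. The right side of~\eqref{eq:pair} equals
\[
\max(a_p,b_q)-1+\min(b_p,a_q).
\]
This is at most $0$, because $b_p\leq1-a_p$ and $a_q\leq1-b_q$. The claim is proved.

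Let $S=\sum_p(a_p+b_p)$. Since $\psi_p$ equals $0$ for $p\leq0$ and $1$ for $p\geq N$, we have $\sum_p(\psi_{p+J}-\psi_p)=J$. By~\eqref{eq:pair} and Lemma~\ref{lem:hilbert}, the shortcuts contribute at least $M-5S$ to $\cost(\mu)$. Moreover,
\[
\sep(\delta_0,\mu_p)+\sep(\mu_p,\delta_5)=\mu_p(\{2,\dots,5\})+\mu_p(\{0,\dots,3\})=1+a_p+b_p .
\]
So the terminal edges contribute $5(N-1)+5S$. Adding the two contributions gives the lemma.
\end{proof}

\subsection{Larger Budgets}

Let $\ell$, $L$, and $\alpha$ be as in Theorem~\ref{thm:trade}. Note that $\ell\geq40$. Let $k=\lceil\log(16L/\ell)\rceil$, so that $2^k<32L/\ell\leq L$. Take $M=L$, $K=0$, $\omega_1=\ell$, and $\omega_{2^j}=2^{-j}$ for $1\leq j\leq k$. All other $\omega_J$ are $0$. Then
\[
Y=2\sum_{j=1}^k(1-2^{-j})\leq2k-1 .
\]

\begin{lemma}\label{lem:scales}
For this template, every profile has cost at least $\ell/4$.
\end{lemma}

We deduce Theorem~\ref{thm:trade} before proving the lemma. Since $k\leq5\log(2L/\ell)$, we have $1\leq\alpha\leq\ell/(8k)$. Apply Lemma~\ref{lem:red} with $Z=\ell/4$, $\eps=1/4$, and $B=Y+\eps$. Then
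\[
\alpha B\leq\alpha\bigl(2k-\tfrac34\bigr)\leq\tfrac\ell4-\tfrac34<Z-\eps ,
\]
as required.

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
Let $m_p$ be the least element of the support of $\mu_p$. If $|m_p-m_q|\geq3$, then $\sep(\mu_p,\mu_q)=1$. In particular, we may assume that $|m_{p+1}-m_p|\leq2$ for all $p$, since otherwise the cost is at least $\omega_1=\ell$. Writing $y_+=\max(y,0)$, define
\[
r_j=2^{-j}\bigl|\{p:|m_{p+2^j}-m_p|\geq3\}\bigr|,\qquad
W_j=2^{-j}\sum_p\bigl(|m_{p+2^j}-m_p|-2\bigr)_+ .
\]
Then $\cost(\mu)\geq r_1+\dots+r_k$ and $W_0=0$.

All integers $y$ and $y'$ satisfy
\[
(|y+y'|-2)_+\leq(|y|-2)_++(|y'|-2)_++2\cdot\one[|y+y'|\geq3].
\]
Apply this to the increments of $m$ over the two halves of each interval $[p,p+2^j]$, and sum over $p$. We get $W_j\leq W_{j-1}+2r_j$, and therefore $\cost(\mu)\geq W_k/2$.

Let $J=2^k$. The increments $m_{p+J}-m_p$ sum to $J\ell$, and fewer than $N+J$ of them are non-zero. As $N<2L$ and $J\geq16L/\ell$, we have
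\[
W_k\geq\ell-2-\frac{2N}J\geq\frac{3\ell}4-2\geq\frac\ell2 . \qedhere
\]
\end{proof}

\subsection{The Reduction}

It remains to prove Lemma~\ref{lem:red}. We first state the two external results that we use.

A \emph{unique game} is a bipartite multigraph with sides $U$ and $U'$, in which all vertices of $U$ have the same degree, together with a permutation $\pi_e$ of $[R]$ for each edge $e=(u,w)\in U\times U'$. An assignment $\sigma:U\cup U'\to[R]$ satisfies $e$ if $\pi_e(\sigma(w))=\sigma(u)$. The \emph{value} of the game is the largest fraction of edges that one assignment satisfies. The UGC states that for every $\gamma>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\gamma$ from value at most $\gamma$~\cite{Khot02,KR08}.

Let $\Omega=\{0,\dots,M-1\}$, with the uniform measure. For $\varphi:\Omega^R\to[0,1]$ with Efron--Stein decomposition $\varphi=\sum_S\varphi_S$, let
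\[
\Inf_i^{\leq d}(\varphi)=\sum_{S\ni i,\ |S|\leq d}\|\varphi_S\|_2^2 .
\]
These \emph{low-degree influences} are convex in $\varphi$. Each is at most $1$, and their sum over $i$ is at most $d$.

Let $T$ be the Markov chain on the path $0,1,\dots,M-1$ that moves to each neighbor with probability $1/4$ and otherwise stays in place. It is symmetric, irreducible, and aperiodic, so the following applies to it.

\begin{lemma}[Consequence of Theorem~3.1 in~\cite{DMR09}]\label{lem:dmr}
For every $M$ and $\eta>0$, there are $\beta,\tau>0$ and an integer $d$ such that the following holds for all $R$. Let $\varphi,\varphi':\Omega^R\to[0,1]$ have means at least $\eta$, and suppose that $\Inf_i^{\leq d}(\varphi)<\tau$ and $\Inf_i^{\leq d}(\varphi')<\tau$ for all $i$. Then $\E[\varphi(z)\varphi'(z')]\geq\beta$, where $z$ is uniform and $z'$ is obtained by applying $T$ independently to each coordinate of $z$.
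\end{lemma}

\paragraph{Construction.}
Given a unique game, the graph $G$ has vertices $s$, $t$, and $(w,p,z)$ for all $w\in U'$, $0<p<N$, and $z\in\Omega^R$. We let $(w,p,z)$ stand for $s$ when $p\leq0$, and for $t$ when $p\geq N$. For an edge $e=(u,w)$ of the game, write
\[
[e,p,z]=(w,p,z\circ\pi_e),\qquad\text{where }(z\circ\pi_e)_i=z_{\pi_e(i)} .
\]

Draw $u\in U$ uniformly, two independent uniform edges $e$ and $e'$ at $u$, and a uniform $z\in\Omega^R$. Draw $z'$ from $z$ as in Lemma~\ref{lem:dmr}. Each of the following \emph{tests} has a weight and produces a random edge of $G$.
\begin{itemize}
\item \emph{Shortcut tests.} For $1\leq J\leq M$ and $-J<p<N$, a test of weight $\omega_J$ joins $[e,p,z]$ to $[e',p+J,z^+]$. Here $z^+$ is obtained by adding $J-1$ modulo $M$ to every coordinate of $z$.
\item \emph{Terminal tests.} For $0<p<N$, two tests of weight $K$ join $[e,p,z]$ to $s$ and to $t$.
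\item \emph{Noise tests.} For $0<p<N$, a test of weight $\Gamma$ joins $[e,p,z]$ to $[e',p,z']$.
\end{itemize}
The cost of an edge of $G$ is the sum, over all tests, of the weight of the test times the probability that it produces that edge. Loops are discarded.

Let $\Lambda$ be the total weight of the shortcut and terminal tests. We choose the constants in the following order. First take $0<\eta<1/(\ell+1)$ with $2(\ell+1)\eta\Lambda\leq\eps/2$. Next take $\beta,\tau,d$ from Lemma~\ref{lem:dmr}, and let $\Gamma=\lceil Z/\beta\rceil$. Finally take $\gamma$ sufficiently small in terms of all these, and $R$ from the UGC. The construction runs in polynomial time.

\paragraph{Completeness.}
Let $\sigma$ satisfy a $1-\gamma$ fraction of the edges. Give $(w,p,z)$ the label $p-z_{\sigma(w)}$, truncated to the interval $[0,L]$. This formula gives $0$ for $p\leq0$ and $L$ for $p\geq N$, so it defines an $L$-labeling. By Fact~\ref{fact:label}, it suffices to bound the cost of the stretched edges.

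With probability at least $1-2\gamma$, both $e$ and $e'$ are satisfied. The remaining outcomes cost at most $2\gamma(\Lambda+N\Gamma)\leq\eps$. When both are satisfied, all labels are read from coordinate $\sigma(u)$. So it suffices to bound the cost of the tests when they are evaluated on the uniform value $\zeta=z_{\sigma(u)}$.

A noise test is never stretched, because $T$ changes $\zeta$ by at most $1$.

Consider the shortcut tests of length $J$, and let $y=p-\zeta$. If $\zeta+J-1<M$, the labels before truncation are $y$ and $y+1$, so the edge is not stretched. The other case has probability $(J-1)/M$, and the labels before truncation are then $y$ and $y+M+1$. After truncation they differ only if $-M\leq y\leq L-1$, which holds for at most $M+L$ values of $p$. These tests therefore cost at most $\omega_J(J-1)(1+L/M)$.

For each $p$, both terminal tests are stretched only if $2\leq p-\zeta\leq L-2$. This holds for fewer than $L$ values of $p$, so the terminal tests cost at most $K(N-1+L)$.

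In total, $\OPT_L\leq Y+\eps$.

\paragraph{Soundness.}
Suppose that the game has value at most $\gamma$, and let $D$ be any $\ell$-labeling of $G$. By Fact~\ref{fact:label}, it suffices to show that its stretched edges cost at least $Z-\eps$. Their cost is $\E_u[C_u]$, where $C_u$ is the expected weight of the stretched tests conditioned on $u$.

For $0<p<N$ and $0\leq a\leq\ell$, define
\[
\varphi_{w,p,a}(z)=\one[D(w,p,z)=a],\qquad
\varphi_{u,p,a}(z)=\E_{e=(u,w)}\bigl[\varphi_{w,p,a}(z\circ\pi_e)\bigr].
\]
Call $u\in U$ \emph{bad} if $\Inf_i^{\leq d}(\varphi_{u,p,a})\geq\tau$ for some $i,p,a$, and \emph{good} otherwise.

We first show that few vertices are bad. For $w\in U'$, let $I_w$ be the set of coordinates $i$ such that $\Inf_i^{\leq d}(\varphi_{w,p,a})\geq\tau/2$ for some $p$ and $a$. Its size is at most $n_0:=2dN(\ell+1)/\tau$. Assign to each bad $u$ a coordinate $i$ that makes it bad. By convexity, $\pi_e^{-1}(i)\in I_w$ for at least a $\tau/2$ fraction of the edges $e=(u,w)$ at $u$. Assign to each $w$ a random element of $I_w$, if there is one. In expectation, this satisfies at least a fraction $\Pr(u\text{ bad})\cdot\tau/(2n_0)$ of the edges. Hence
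\[
\Pr(u\text{ bad})\leq\frac{2n_0\gamma}{\tau}\leq\frac{\eps}{2Z}
\]
by the choice of $\gamma$.

Now fix a good $u$. Let $\nu_p$ be the distribution of $D([e,p,z])$ over the choice of $e$ and $z$. Call a label $a$ \emph{heavy at $p$} if $\nu_p(a)\geq\eta$. Every position has a heavy label. There are two cases.

Suppose that some position $p$ has heavy labels $a$ and $b$ with $|a-b|\geq2$. Then $0<p<N$. Since $e$ and $e'$ are independent, the noise test at $p$ is stretched with probability at least $\E[\varphi_{u,p,a}(z)\varphi_{u,p,b}(z')]$. By Lemma~\ref{lem:dmr}, this is at least $\beta$. So $C_u\geq\Gamma\beta\geq Z$.

Otherwise, let $\mu_p$ be $\nu_p$ conditioned on its heavy labels. Then $\mu$ is a profile, and each $\mu_p$ is within total variation distance $(\ell+1)\eta$ of $\nu_p$. Because $z^+$ is uniform, the endpoint labels of a shortcut test form a coupling of $\nu_p$ and $\nu_{p+J}$. Those of a terminal test form a coupling of $\nu_p$ with $\delta_0$ or $\delta_\ell$. Changing one argument of $\sep$ changes its value by at most the total variation distance. Therefore
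\[
C_u\geq\cost(\mu)-2(\ell+1)\eta\Lambda\geq Z-\eps/2 .
\]

In both cases $C_u\geq Z-\eps/2$. It follows that
\[
\E_u[C_u]\geq\Bigl(1-\frac{\eps}{2Z}\Bigr)\Bigl(Z-\frac\eps2\Bigr)\geq Z-\eps ,
\]
and Lemma~\ref{lem:red} is proved. \qed

\appendix

\section{Proof of Fact~\ref{fact:label}}\label{app:fact}

Suppose that $X$ contains all edges stretched by an $\ell$-labeling. Along a path of $G-X$, the label increases by at most $1$ per edge. So an $s$-$t$ path has at least $\ell$ edges.

Conversely, suppose that $\dist(X)\geq\ell$. Let $D(v)$ be the minimum of $\ell$ and the distance from $s$ to $v$ in $G-X$. This is an $\ell$-labeling, and it stretches no edge of $G-X$. \qed

\medskip
A labeling stretches at most one orientation of each undirected edge. It therefore has the same cost in an undirected graph and in the directed graph obtained by doubling every edge. So the two graphs have the same $\OPT_\ell$.

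\section{Proof of Corollary~\ref{cor:main}}\label{app:cor}

The first item follows from Theorem~\ref{thm:exact} and the algorithm of~\cite{MM10}, since $\OPT_4\leq\OPT_L$. For the other two, let $1<\alpha\leq L$.

For the lower bound, let $b=\alpha-1$, $y=\log(2L/b)\geq1$, and $\ell=\lfloor by/80\rfloor$. Then $\ell\leq L$, because $by=2Ly2^{-y}\leq2L$. If $\ell\geq2$, then $2L/\ell\geq80\cdot2^y/y\geq2^{y/2}$. Hence $40\ell/\log(2L/\ell)\leq b$, and Theorem~\ref{thm:alg} reaches distance $\ell\geq by/160$ at cost at most $\alpha B$. If $\ell<2$, the empty set already gives distance at least $1>by/160$. In both cases,
\[
\mathsf D(\alpha,L)\geq\frac{\alpha-1}{160}\log\frac{2L}{\alpha-1}.
\]

For the upper bound, let $\ell=\lceil40\alpha\log(2L/\alpha)\rceil$. If $\ell>L$, then $\mathsf D(\alpha,L)<\ell$ by definition. Otherwise, $\ell\geq\alpha$ implies $\ell/(40\log(2L/\ell))\geq\alpha$, and Theorem~\ref{thm:trade} again gives $\mathsf D(\alpha,L)<\ell$. These two bounds yield the second and third items. \qed

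\end{document}
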